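\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[subsection]
\newtheorem{nota}[defn]{Notation}
\newtheorem{cons}[defn]{Construction}
\newtheorem{rmk}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cinfty}{C^{\infty}}
\newcommand{\oinfty}{\otimes^{\infty}}
\newcommand{\tor}{\mathrm{Tor}}
\newcommand{\liem}{\mathfrak{m}}
\newcommand{\del}{\partial}

\title{Flat Maps and Derived Coproducts in $C^{\infty}$-Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

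\begin{document}
\maketitle

\begin{abstract}
We prove that the ring map $\cinfty(\R)\to\cinfty(\R^{1+m})$ induced by a projection is flat. This settles the last open case of a question of Steffens, which Zeng answered negatively for bases of dimension at least two. More generally, smooth functions of one variable with values in any Fr\'echet space form a flat module, and $\cinfty(\R)$ has weak global dimension two. We determine all flat smooth maps to manifolds of dimension $n\geq 2$ and all flat real analytic functions, and we show that a projection $\R^{n+m}\to\R^n$ with $m\geq1$ has flat dimension at least $n-1$. As applications, we extend Steffens' discreteness theorem for derived coproducts to all ideals of $\cinfty(\R)$ and settle his conjecture on \L ojasiewicz ideals.
\end{abstract}

\tableofcontents

\section{Introduction}

Over a field, the derived product of two ordinary schemes is an ordinary scheme. The analogous statement in derived $\cinfty$-geometry is a problem in analysis. If $\oinfty$ denotes the coproduct of simplicial $\cinfty$-rings and $I\subset\cinfty(\R^n)$ is an ideal, then
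\begin{equation}\label{eq:tor}
\pi_i\big(\cinfty(\R^n)/I\oinfty\cinfty(\R^m)\big)\cong\tor_i^{\cinfty(\R^n)}\big(\cinfty(\R^n)/I,\cinfty(\R^{n+m})\big).
\end{equation}
Write $\cinfty(Y;\R^m)$ for the ring of Whitney functions on a closed set $Y\subset\R^m$. Steffens proves that $\cinfty(\R^n)/I\oinfty\cinfty(Y;\R^m)$ is discrete when $I$ is principal or is the ideal of functions flat along a closed set \cite[Theorem 4.0.3, Proposition 4.0.28]{Ste23}. His theory of derived $\cinfty$-geometry with corners rests on this result. He asks whether $\cinfty(\R^n)\to\cinfty(\R^{n+m})$ is flat, that is, whether the groups \eqref{eq:tor} vanish for all $I$ and all $i>0$ \cite[Proposition 4.0.2]{Ste23}.

Zeng recently found nonzero classes in $\tor_1$ for $n\geq3$ \cite{Zen26a} and for $n=2$ \cite{Zen26b}. For $n=1$, the paper \cite{Zen26a} contains division theorems and formal reductions but leaves flatness undecided. We show that in this case the answer is positive.

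\subsection{Main results}

We call a smooth map $\varphi:M\to N$ \emph{flat} if $\varphi^*:\cinfty(N)\to\cinfty(M)$ is a flat map of commutative rings.

\begin{thm}\label{thm:A}
Let $N$ be a manifold of dimension one.
\begin{enumerate}[$(1)$]
\item For every real Fr\'echet space $E$, the $\cinfty(N)$-module $\cinfty(N,E)$ is flat. In particular, the map $\cinfty(\R)\to\cinfty(\R^{1+m})$ is flat for all $m$.
\item Every submersion $M\to N$ is flat.
\item The ring $\cinfty(N)$ has weak global dimension $2$.
\end{enumerate}
\end{thm}

With Zeng's theorems, it follows that a submersion with fibres of positive dimension is flat exactly when its target has dimension at most one. Our second result treats maps that need not be submersions, as well as higher Tor groups.

\begin{thm}\label{thm:B}
Let $\varphi:M\to N$ be a smooth map and let $n=\dim N$.
\begin{enumerate}[$(1)$]
\item Suppose that $n\geq2$ and that there is no finite bound on the number of regular points in a fibre of $\varphi$. Then $\cinfty(M)$ has flat dimension at least $n-1$ over $\cinfty(N)$.
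\item If $n\geq2$, then $\varphi$ is flat if and only if it is a local diffeomorphism whose fibres have uniformly bounded finite cardinality.
\item If $n=1$ and $\varphi$ is real analytic, then $\varphi$ is flat if and only if regular points are dense in every fibre.
\end{enumerate}
\end{thm}

For instance, $(x,y)\mapsto xy$ and the universal cover of the circle are flat, whereas $x\mapsto x^3$ and the universal cover of the $2$-torus are not.

To state the consequences for derived geometry, call an ideal $I\subset\cinfty(\R)$ \emph{tame} if either $I=0$ or there is no point at which all elements of $I$ are flat.

\begin{thm}\label{thm:C}
Coproducts of simplicial $\cinfty$-rings have the following properties.
\begin{enumerate}[$(1)$]
\item For every ideal $I\subset\cinfty(\R)$ and every closed set $Y\subset\R^m$, the coproduct $\cinfty(\R)/I\oinfty\cinfty(Y;\R^m)$ is discrete.
\item For $1\leq i\leq n-1$, there is a finitely generated ideal $I\subset\cinfty(\R^n)$ with $\pi_i(\cinfty(\R^n)/I\oinfty\cinfty(\R))\neq0$.
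\item For finitely generated ideals $I_1,I_2\subset\cinfty(\R)$, the coproduct $\cinfty(\R)/I_1\oinfty\cinfty(\R)/I_2$ is discrete if and only if at least one of $I_1,I_2$ is tame.
\end{enumerate}
\end{thm}

\begin{rmk}
Steffens conjectures in \cite[Section 4]{Ste23} that $\cinfty(\R)/(f)\oinfty\cinfty(\R)/(g)$ is not discrete if $(f,g)$ is not a \L ojasiewicz ideal (we read $f$ for the symbol $h$ printed there). The hypothesis forces $f$ and $g$ to be flat at a common point, since otherwise $f^2+g^2$ has only zeros of finite order. By $(3)$, the conjecture is true when neither $f$ nor $g$ is identically zero, and this proviso is necessary.
\end{rmk}

\begin{rmk}
Two questions are not answered here. We do not know whether the bound $n-1$ of Theorem \ref{thm:B} is attained by projections when $n\geq2$. We also have no criterion for the flatness of a non-analytic function $M\to\R$ with critical points.
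\end{rmk}

\subsection{Overview of contents}

\subsubsection*{Section 2}
We deduce Theorem \ref{thm:A} from a factorization theorem for $k$-tuples of vector valued functions. Its case $k=1$ is a variant of Tougeron's flat function lemma \cite{Tou72}; compare also \cite[Theorem II]{Zen26a}. The proof is an induction on $k$. A Calder\'on--Zygmund decomposition, in the spirit of Fefferman and Phong \cite{FP78}, reduces us to intervals on which a component of the tuple behaves like a polynomial. On these intervals we run a Euclidean algorithm, using a division lemma modelled on Nirenberg's proof of the preparation theorem \cite{Nir71}. The degrees of the polynomials are unbounded, but the algorithm never changes the number of unknowns, and this allows the local solutions to be glued.

\subsubsection*{Section 3}
We prove Theorem \ref{thm:B}. The device of placing local models of growing complexity in disjoint balls and interpolating their syzygies along the fibre is Zeng's. Our local models are long resolutions, built by a general position argument like that of Bruns \cite{Bru76}, in $n+1$ variables. The extra variable is realized as a sequence of real numbers.

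\subsubsection*{Section 4}
We prove Theorem \ref{thm:C}. Only this section involves homotopy theory.

\subsection*{Notation, conventions and preliminaries}
\addcontentsline{toc}{subsection}{Notation, conventions and preliminaries}
\begin{itemize}
\item Manifolds are nonempty, Hausdorff, second countable, of pure dimension and without boundary. A point is \emph{regular} for a map if the differential there is surjective. A function is \emph{flat at a point} if its Taylor series there is zero.
\item A \emph{relation} for a row $f\in A^k$ is a column $r\in A^k$ with $fr=0$. An $A$-module $B$ is flat if and only if, for every such row, each $g\in B^k$ with $fg=0$ has the form $g=Wh$, where $h$ is a finite column over $B$ and $W$ is a matrix over $A$ with $fW=0$ \cite[Theorem 7.6]{Mat86}.
\item The ring of germs $\cinfty(M)_p$ is the localization of $\cinfty(M)$ at the maximal ideal of $p$. Hence a flat map induces flat maps on all rings of germs.
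\item Given elements $v_j$ of a Fr\'echet space, the series $\sum_j c_jv_j$ converges for all sufficiently small $c_j>0$.
\end{itemize}

\section{Flatness over a curve}

\subsection{Tight factorizations}

\begin{defn}
Let $X$ be a $1$-manifold or a compact interval, let $E$ be a Fr\'echet space over $\mathbb{K}=\R$ or $\C$, and let $g\in\cinfty(X,E)^k$ be a column. A \emph{factorization of width $n$} is an identity $g=Wh$, where $W$ is a $k\times n$ matrix over $\cinfty(X,\mathbb K)$ and $h\in\cinfty(X,E)^n$. It is \emph{tight} if the following conditions hold for all $x$ in some dense open subset of $X$.
\begin{enumerate}
\item[$(T1)$] Every row $\lambda\in\mathbb K^k$ with $\lambda g(x)=0$ satisfies $\lambda W(x)=0$.
\item[$(T2)$] The components of $h(x)$ lie in the linear span of the components of $g(x)$.
\end{enumerate}
\end{defn}

For a tight factorization, continuity shows that $fg=0$ implies $fW=0$ for any row $f$ of smooth functions, and that $W$ and $h$ vanish outside the support of $g$.

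\begin{thm}\label{thm:tight}
Let $N$ be a $1$-manifold and $E$ a real Fr\'echet space. Every $g\in\cinfty(N,E)^k$ has a tight factorization of width at most $2^{k+3}$.
\end{thm}

We draw the consequences first. The proof occupies the remaining subsections.

\begin{cor}\label{cor:local}
Let $\varphi:M\to N$ be a smooth map to a $1$-manifold. If $\cinfty(N)_{\varphi(p)}\to\cinfty(M)_p$ is flat for every $p\in M$, then $\varphi$ is flat.
\end{cor}
\begin{proof}
Let $f\in\cinfty(N)^k$ and $g\in\cinfty(M)^k$ satisfy $\varphi^*(f)g=0$. Germs of relations extend to global relations by multiplication with a cutoff. The hypothesis and a partition of unity therefore give $g=\sum_{\alpha\in\N}u_\alpha\varphi^*(r_\alpha)$, where the $r_\alpha$ are relations for $f$ and the supports of the $u_\alpha\in\cinfty(M)$ form a locally finite family. Apply Theorem \ref{thm:tight} to $(r_\alpha)_\alpha\in\cinfty(N,\R^{\N})^k$. We obtain a single finite matrix $W$ with $fW=0$ and columns $h_\alpha$ with $r_\alpha=Wh_\alpha$. Thus $g=\varphi^*(W)\sum_\alpha u_\alpha\varphi^*(h_\alpha)$.
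\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Part $(1)$ follows from Theorem \ref{thm:tight} and the equational criterion, together with the identification $\cinfty(\R^{1+m})=\cinfty(\R,\cinfty(\R^m))$. A submersion is locally a projection, so $(2)$ follows from $(1)$ and Corollary \ref{cor:local}.

For $(3)$, put $A=\cinfty(N)$ and let $R\subset A^k$ be the module of relations for a row $f$. Suppose that $\sum_{j=1}^pa_jr_j=0$ with $a_j\in A$ and $r_j\in R$. Regard the $k\times p$ matrix $(r_1,\ldots,r_p)$ as an element of $\cinfty(N,\R^p)^k$ and factor it tightly as $Wh$. The columns of $W$ lie in $R$ by $(T1)$, and the matrix $h$ annihilates the column $(a_j)_j$ by $(T2)$. So $R$ is flat. Hence $A/I$ has flat dimension at most $2$ for every finitely generated ideal $I$, which gives the upper bound. If the weak global dimension were at most $1$, every principal ideal in a ring of germs would be flat, hence free. This fails because rings of germs have zero divisors.
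\end{proof}

\subsection{Division by a linear factor}

Until the final proof of this section, $E$ is a complex Banach space and scalar functions are complex valued.

\begin{nota}
We write $|v|_s=\sup_t\|v^{(s)}(t)\|$, taking the maximum over all entries for tuples and matrices. A \emph{gauge} is a nondecreasing sequence $\beta=(\beta_s)_{s\geq0}$ of real numbers $\geq1$. A function $v$ is \emph{$\beta$-bounded} if $|v|_s\leq\beta_s$ for all $s$. In a statement about $\beta$-bounded data, a function is \emph{controlled} if it is bounded by a gauge that depends only on $\beta$ and on the sizes and degrees that occur in the statement. In particular, this gauge does not depend on $E$ or on the complex numbers $z$ and $\epsilon$ below. Sums and products of a bounded number of controlled functions are controlled.

We put $J=[-2,2]$ and $\Delta=\{z\in\C;\,\mathrm{dist}(z,J)\leq1\}$. The set $\mathcal B_\beta\subset\cinfty(J,\C)$ of $\beta$-bounded functions is compact by the Arzel\`a--Ascoli theorem.
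\end{nota}

\begin{cons}\label{cons:adapted}
Fix a gauge $\beta$, and choose $1=\eta_0>\eta_1>\ldots$ tending to $0$ with $\eta_{L-1}\leq1/(2\beta_{2L})$ for $L\geq2$. For $z\in\Delta$, let $\xi\in J$ be the point nearest to $z$, and set $\zeta=z-\xi$ and $\eta=|\zeta|$. An integer $L\geq1$ is \emph{adapted to $z$} if $\eta_{L+1}\leq\eta\leq\eta_{L-1}$. Such an integer exists if $z\notin J$, and it is large if $z$ is close to $J$.

For $v\in\cinfty(J,E)$, let $Tv=(v-v(\xi))/(t-\xi)$. Since $Tv(t)=\int_0^1v'(\xi+\tau(t-\xi))\,d\tau$, we have $|Tv|_s\leq|v|_{s+1}$. Set
\[
S_Lv=\sum_{i=0}^{L-1}\zeta^iT^{i+1}v,\qquad c_L(v)=\sum_{i=0}^{L-1}\frac{v^{(i)}(\xi)}{i!}\zeta^i.
\]
Iterating the identity $v=v(\xi)+(t-z)Tv+\zeta Tv$ gives
\begin{equation}\label{eq:div}
v=c_L(v)+(t-z)S_Lv+\zeta^LT^Lv.
\end{equation}
\end{cons}

\begin{lem}\label{lem:three}
Let $v$ be $\beta$-bounded and let $L$ be adapted to $z$. Then the functions $S_Lv$, $\eta T^Lv$ and $\eta^{L-1}/(t-z)$ on $J$ are bounded by a gauge depending only on $\beta$.
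\end{lem}
\begin{proof}
Fix $s$, and note that $|t-z|\geq\eta$ on $J$. If $L\leq s+1$, then $\eta_{s+2}\leq\eta\leq1$, and the $s$-th derivatives of all three functions are bounded in terms of $s$ and $\beta$. If $L\geq s+2$, then $\eta\beta_{2L}\leq1/2$, so
\[
|S_Lv|_s\leq\beta_{s+1}+\beta_{2L}\sum_{i\geq1}\eta^i\leq\beta_{s+1}+1,\qquad |\eta T^Lv|_s\leq1,\qquad \Big|\frac{\eta^{L-1}}{t-z}\Big|_s\leq s!\,\eta^{L-s-2}\leq s!.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:division}
One can assign to each $a\in\mathcal B_\beta$ a continuous function $\tilde a:\Delta\to\C$ with the following properties.
\begin{enumerate}[$(1)$]
\item For every $z\in\Delta$, we have $a=(t-z)q+\tilde a(z)$, where $q$ and the constant $\tilde a(z)$ are controlled.
\item If $a\to a_0$ in $\mathcal B_\beta$, then $\tilde a\to\tilde a_0$ uniformly.
\item If $a(t)=\kappa(t-t_0)^d+O(|t-t_0|^{d+1})$ at $t_0\in J$, then $\tilde a(z)=\kappa(z-t_0)^d+O(|z-t_0|^{d+1})$.
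\end{enumerate}
\end{lem}
\begin{proof}
Choose a continuous partition of unity $(\pi_L)_{L\geq1}$ on $(0,1]$ with $\pi_L$ supported in $[\eta_{L+1},\eta_{L-1}]$. Put $\tilde a(z)=\sum_L\pi_L(\eta)c_L(a)$ for $z\notin J$, and $\tilde a=a$ on $J$. For $z\in J$, take $q=Ta$. For $z\notin J$, equation \eqref{eq:div} shows that we may take
\[
q=\sum_L\pi_L(\eta)\Big(S_La+(\zeta/\eta)^L\cdot\eta T^La\cdot\frac{\eta^{L-1}}{t-z}\Big),
\]
which is controlled by Lemma \ref{lem:three}. Evaluating at $t=\xi$ gives $|\tilde a(z)-a(\xi)|\leq C\eta$, with $C$ depending only on $\beta$. This proves $(1)$ and the continuity of $\tilde a$ along $J$. It also proves $(2)$, because only finitely many derivatives of $a$ enter into $\tilde a(z)$ when $\eta$ is bounded away from zero.

For $(3)$, note that $\eta$ and $|\xi-t_0|$ are at most $|z-t_0|$. Applying Taylor's formula to the derivatives of $a-\kappa(t-t_0)^d$ gives $c_{d+1}(a)=\kappa(z-t_0)^d+O(|z-t_0|^{d+1})$. For $z$ near $t_0$, every adapted $L$ exceeds $d+1$, and
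\[
|c_L(a)-c_{d+1}(a)|\leq\beta_{d+1}\eta^{d+1}+\beta_{2L}\sum_{i\geq d+2}\eta^i\leq(\beta_{d+1}+1)\eta^{d+1}.\qedhere
\]
\end{proof}

We obtain a version of Malgrange's preparation theorem with uniform bounds.

\begin{lem}\label{lem:preparation}
Let $\mathcal K\subset\mathcal B_\beta$ be a closed set, no element of which is flat at any point of $J$. There are an integer $d$ and a gauge $\gamma$ such that for each $a\in\mathcal K$ there is a $\gamma$-bounded function $\rho$ for which $\rho a$ is a monic polynomial of degree at most $d$ with all roots in $\Delta$.
\end{lem}
\begin{proof}
By compactness, it is enough to prove the following.
\begin{enumerate}
\item[$(*)$] Let $\beta$ be any gauge and let $a_0\in\mathcal B_\beta$ have $e<\infty$ zeros, counted with multiplicity. Then the conclusion holds on a neighbourhood of $a_0$ in $\mathcal B_\beta$.
\end{enumerate}
We use induction on $e$. For $e=0$, take $\rho=1/a$. Otherwise let $t_0$ be a zero of $a_0$. By $(3)$ of Lemma \ref{lem:division}, $\tilde a_0$ has nonzero winding number on every small circle about $t_0$. By $(2)$, for $a$ near $a_0$ the function $\tilde a$ has a zero $z(a)$, which we can choose so that $z(a)\to t_0$ as $a\to a_0$. By $(1)$, the quotients $q(a)=a/(t-z(a))$ lie in $\mathcal B_{\beta'}$ for a fixed gauge $\beta'$. As $a\to a_0$, they converge to $a_0/(t-t_0)$ pointwise away from $t_0$, and hence in the compact set $\mathcal B_{\beta'}$. Now apply the inductive hypothesis to $\beta'$ and $a_0/(t-t_0)$.
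\end{proof}

Division by $t-z$ is not uniformly bounded as $z$ approaches $J$ from outside. The next lemma is our substitute for such a bound.

\begin{lem}\label{lem:dichotomy}
Given a gauge $\beta$, at least one of the following holds for each $z\in\Delta$ and $\epsilon\in\C$.
\begin{enumerate}[$(a)$]
\item We have $\epsilon=(t-z)\psi$ for a controlled function $\psi$ on $J$.
\item We have $\epsilon\neq0$, and $v/\epsilon$ is controlled whenever $u,v\in\cinfty(J,E)$ are $\beta$-bounded and $(t-z)v=\epsilon u$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\epsilon=0$, then $(a)$ holds, so suppose that $\epsilon\neq0$. The equation $(t-z)v=\epsilon u$ says that $(t-\xi)v=\epsilon u+\zeta v$, and applying $T$ gives $v=\epsilon Tu+\zeta Tv$. If $z\in J$, this proves $(b)$. Otherwise choose $L$ adapted to $z$. If $|\epsilon|\leq\eta^{L-1}$, then $(a)$ holds by Lemma \ref{lem:three}. If $|\epsilon|>\eta^{L-1}$, iteration gives $v/\epsilon=S_Lu+(\zeta^L/\epsilon)T^Lv$ with $|\zeta^L/\epsilon|<\eta$, so $(b)$ holds by the same lemma.
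\end{proof}

\subsection{A Euclidean algorithm}

The essential feature of the following proposition is that the length of $h$ does not depend on the degree of $P$.

\begin{prop}\label{prop:euclid}
Let $P$ be a monic polynomial of degree $d$ with all roots in $\Delta$. Let $b$ be a $p\times n$ matrix over $\cinfty(J,\C)$ with $n\geq1$, and let $u\in\cinfty(J,E)^n$ and $v\in\cinfty(J,E)^p$. Suppose that $b,u,v$ are $\beta$-bounded and that $Pv=bu$. Then there are controlled scalar matrices $U,V$ and a controlled $h\in\cinfty(J,E)^n$ such that
\[
u=Uh,\qquad v=Vh,\qquad PV=bU,
\]
and such that for each $t\in J$, the components of $h(t)$ lie in the span of those of $u(t)$ and $v(t)$.
\end{prop}
\begin{proof}
The identity $v=Vh$ follows from the other two by cancelling $P$. It suffices to treat $p=1$. Indeed, after solving the first equation we can substitute $u=Uh$ into the others, which leaves a system of the same form with $p-1$ equations; for $p=0$ we take $h=u$.

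Let $p=1$ and argue by induction on $d$. For $d=0$, take $U=1$, $V=b$ and $h=u$. For $d>0$, write $P=(t-z)P_1$. Lemma \ref{lem:division} gives $b=(t-z)b'+c$ with controlled rows $b'$ and $c$, where $c$ is constant. After reordering, we may assume that $\epsilon=c_n$ is an entry of $c$ of largest modulus. The function $y=P_1v-b'u$ is controlled and satisfies
\[
(t-z)y=cu.
\]
We claim that there are a controlled $n\times n$ matrix $R$, a controlled row $b^*$ and a controlled column $u^*$, with components pointwise in the span of those of $u$ and $v$, such that
\begin{equation}\label{eq:step}
u=Ru^*,\qquad bR=(t-z)b^*.
\end{equation}
If $\epsilon=0$, take $R=1$, $u^*=u$ and $b^*=b'$. Otherwise $cu/\epsilon$ is controlled, and we apply Lemma \ref{lem:dichotomy} with a gauge bounding both $y$ and $cu/\epsilon$. In case $(a)$, take $R=1$, $u^*=u$ and $b^*=b'+\psi c/\epsilon$. In case $(b)$, the column $u^*=(u_1,\ldots,u_{n-1},y/\epsilon)$ is controlled. Let $R$ be the identity matrix with its last row replaced by
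\[
(-c_1/\epsilon,\ldots,-c_{n-1}/\epsilon,\ t-z).
\]
Then $u=Ru^*$ and $cR=(t-z)(0,\ldots,0,\epsilon)$, so we may take $b^*=b'R+(0,\ldots,0,\epsilon)$. This proves the claim.

Cancelling $t-z$, we deduce from \eqref{eq:step} that $P_1v=b^*u^*$. The inductive hypothesis gives $u^*=U^*h$ and $P_1V=b^*U^*$. Set $U=RU^*$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:tight}}

Put $n_k=2^{k+1}-2$, so that $n_0=0$ and $n_k=2(n_{k-1}+1)$. We prove the following statement by induction on $k$.
\begin{enumerate}
\item[$(F_k)$] For every gauge $\beta$, each $\beta$-bounded $g\in\cinfty(\R,E)^k$ has a tight factorization $g=Wh$ of width $n_k$ with $W$ and $h$ controlled.
\end{enumerate}
The case $k=0$ is empty. We first carry out the inductive step for functions that are quantitatively far from being flat.

\begin{lem}\label{lem:localstep}
Assume $(F_{k-1})$. For every gauge $\gamma$ and integer $D\geq0$, there is a gauge $\Gamma$ with the following property. If $G\in\cinfty([-3,3],E)^k$ is $\gamma$-bounded and
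\[
\max_{s\leq D}\|G^{(s)}(0)\|\geq1,\qquad |G|_{D+1}\leq\tfrac1{100},
\]
then $G|_J$ has a tight factorization of width $n_{k-1}+1$ with $\Gamma$-bounded factors.
\end{lem}
\begin{proof}
Permute the components and choose a functional $\ell$ of norm one on $E$ such that $a=\ell\circ G_1$ satisfies $\max_{s\leq D}|a^{(s)}(0)|\geq1$. Put $r_i=\ell\circ G_i$, so that $r_1=a$. Taylor expansion at a point $t\in J$ gives
\[
1\leq e^2\Big(\max_{s\leq D}|a^{(s)}(t)|+\tfrac1{100}\Big),
\]
so $\max_{s\leq D}|a^{(s)}(t)|\geq1/10$ on all of $J$. This condition defines a closed subset of $\mathcal B_\gamma$ depending only on $\gamma$ and $D$. Lemma \ref{lem:preparation} therefore gives $\rho a=P$, where $P$ is monic with roots in $\Delta$, and where $\rho$ and $\deg P$ are bounded in terms of $\gamma$ and $D$.

Fix a cutoff $\chi$ supported in $(-3,3)$ and equal to $1$ on $J$. Apply $(F_{k-1})$ to the column
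\[
G'=\big(\chi\cdot(aG_i-r_iG_1)\big)_{2\leq i\leq k}
\]
to obtain a controlled tight factorization $G'=W'h'$. On $J$ we then have
\begin{equation}\label{eq:system}
PG_i=\rho\,\big(r_iG_1+(W'h')_i\big),\qquad 2\leq i\leq k.
\end{equation}
Apply Proposition \ref{prop:euclid} to this system, with $u=(G_1,h')$ and $v=(G_2,\ldots,G_k)$. We obtain controlled factorizations $G=Wh$ and $h'=W''h$ of width $n_{k-1}+1$. Moreover, corresponding columns $w$ of $W$ and $w''$ of $W''$ satisfy \eqref{eq:system} in place of $G$ and $h'$.

The components of $G'$ are pointwise in the span of those of $G$. So $(T2)$ for $G=Wh$ follows from the last assertion of Proposition \ref{prop:euclid} and $(T2)$ for $G'=W'h'$. To check $(T1)$, work at a point where $P\neq0$ and where $(T1)$ holds for $G'=W'h'$. Suppose that $\lambda G=0$ there. Applying $\ell$ gives $\lambda r=0$. Hence $\sum_{i\geq2}\lambda_iG'_i=a\,\lambda G-(\lambda r)G_1=0$, and so $(\lambda_2,\ldots,\lambda_k)W'=0$. For each column $w$ of $W$, it follows that
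\[
a\,\lambda w=\sum_{i\geq2}\lambda_i(aw_i-r_iw_1)=\sum_{i\geq2}\lambda_i(W'w'')_i=0.
\]
Since $a\neq0$ at our point, $\lambda W=0$.
\end{proof}

\begin{prop}\label{prop:uniform}
The statement $(F_k)$ holds for every $k$.
\end{prop}
\begin{proof}
Assume $(F_{k-1})$ and let $g$ be $\beta$-bounded. After dividing by $100\beta_1$, we may suppose that $|g|_0,|g|_1\leq1/100$.

\emph{Choice of scales.} For each $D\geq0$, Taylor's formula provides a gauge $\gamma^D$, depending only on $\beta$ and $D$, which bounds on $[-3,3]$ every $G\in\cinfty(\R,E)^k$ such that
\begin{equation}\label{eq:upper}
|G|_s\leq\beta_s\ \text{ for }s\geq D,\qquad \|G^{(s)}(t_0)\|\leq2^D\ \text{ for }s<D
\end{equation}
for some $t_0\in[-7,7]$. Let $\Gamma^D$ be the gauge that Lemma \ref{lem:localstep} associates to $\gamma^D$ and $D$. Having fixed all these gauges, choose integers $0=j_0<j_1<\ldots$ with
\[
2^{j_D}\geq\max\big(100\beta_{D+1},\Gamma^D_D\big)\qquad\text{for }D\geq1.
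\]
Put $D_j=D$ for $j_D\leq j<j_{D+1}$, and define $\omega_0=1$ and $\omega_{j+1}=2^{-D_j}\omega_j$. Then $\omega_j\geq2^{-jD_j}$, and $2^{js}\omega_j\to0$ as $j\to\infty$ for each $s$. These choices depend only on $\beta$ and $k$.

\emph{The decomposition.} Call a point $x\in\R$ \emph{$j$-good} if
\[
\max_{s\leq D_j}2^{-js}\|g^{(s)}(x)\|\geq\omega_j.
\]
No point is $0$-good, and a $j$-good point is $(j+1)$-good. Let $\Omega$ be the open set of points at which $g$ is not flat. Every $j$-good point lies in $\Omega$, and every point of $\Omega$ has a neighbourhood consisting of $j$-good points for some $j$.

A closed dyadic interval $Q$ has \emph{generation} $j\geq0$ if its length is $2^{1-j}$. Call it \emph{good} if all points of its concentric triple $3Q$ are $j$-good. The maximal good intervals form a locally finite tiling of $\Omega$, and we call them \emph{tiles}. Adjacent tiles $Q,Q'$ differ in length by a factor of at most $2$. Indeed, if $|Q'|\leq|Q|/4$, then the triple of the parent of $Q'$ lies in $3Q$, so that parent is good, contradicting maximality.

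Let $Q$ be a tile of generation $j\geq1$ with centre $x_Q$. Write $D=D_j$ and
\[
G_Q(t)=\omega_j^{-1}g(x_Q+2^{-j}t).
\]
For $s\geq D$ we have $|G_Q|_s\leq2^{-j(s-D)}|g|_s$. This gives the first half of \eqref{eq:upper}, and also $|G_Q|_{D+1}\leq1/100$. The parent of $Q$ is not good, so for some $t_0\in[-7,7]$ the point $x_Q+2^{-j}t_0$ is not $(j-1)$-good. For $s<D$ we have $s\leq D_{j-1}$, and thus $\|G_Q^{(s)}(t_0)\|\leq\omega_{j-1}/\omega_j\leq2^D$. So \eqref{eq:upper} holds. Finally, $\max_{s\leq D}\|G_Q^{(s)}(0)\|\geq1$ because $x_Q$ is $j$-good. By Lemma \ref{lem:localstep}, there is a tight factorization $G_Q|_J=W_Qh_Q$ of width $n_{k-1}+1$ with $\Gamma^D$-bounded factors.

\emph{Gluing.} Fix a real cutoff $\chi$ supported in $(-3/2,3/2)$ and equal to $1$ on $[-1,1]$. Let $t_Q(x)=2^j(x-x_Q)$ and
\[
\theta_Q=\chi(t_Q)\Big(\sum_{Q'}\chi(t_{Q'})^2\Big)^{-1/2},
\]
the sum running over all tiles. Since adjacent tiles differ in length by a factor of at most $2$, the supports of $\theta_Q$ and $\theta_{Q'}$ meet only if $Q$ and $Q'$ are equal or adjacent. Also $|\theta_Q|_s\leq C_s2^{js}$ with absolute constants $C_s$, and $\sum_Q\theta_Q^2=1$ on $\Omega$. Put
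\[
\widehat W_Q=\sqrt{\omega_j}\,\theta_Q\,W_Q(t_Q),\qquad \widehat h_Q=\sqrt{\omega_j}\,\theta_Q\,h_Q(t_Q),
\]
extended by zero, so that $\widehat W_Q\widehat h_Q=\theta_Q^2g$. The $s$-th derivatives of both factors are bounded by
\[
\delta_{s,j}=C'_s\,2^{js}\,\Gamma^{D_j}_s\sqrt{\omega_j},
\]
with absolute constants $C'_s$. Once $D_j\geq\max(s,1)$, we have $\Gamma_s^{D_j}\leq2^j$. Therefore $\delta_{s,j}\to0$ as $j\to\infty$, for each $s$.

In each component of $\Omega$, colour the tiles alternately with the colours $0$ and $1$. Let $W^c$ and $h^c$ be the sums of the $\widehat W_Q$ and of the $\widehat h_Q$ over the tiles of colour $c$. In each sum the supports are disjoint, and the terms of a fixed generation form a locally finite family. Ordered by generation, the sums thus converge uniformly with all derivatives. Their $s$-th derivatives are bounded by $\sup_j\delta_{s,j}$, so the sums are controlled. We have
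\[
g=W^0h^0+W^1h^1,
\]
since this holds on $\Omega$ and both sides vanish elsewhere. This is a factorization of width $n_k$. Conditions $(T1)$ and $(T2)$ are trivial outside $\Omega$, where both factors vanish. In $\Omega$ they are inherited from the factorizations of the $G_Q$, away from a locally finite union of closed nowhere dense sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tight}]
First let $N=\R$ and let $g$ have compact support. Let $p_0\leq p_1\leq\ldots$ be seminorms defining the topology of $E$, and choose $\mu_s>0$ with $\mu_sp_s(g_i^{(s)}(x))\leq1$ for all $i$ and $x$. The closed absolutely convex hull $K$ of all the vectors $\mu_sg_i^{(s)}(x)$ is bounded. Its span $E_K$ is therefore a Banach space with unit ball $K$, continuously included in $E$. Taylor's formula with integral remainder shows that $g$ is smooth as a map to $E_K^k$, with $|g|_s\leq1/\mu_s$. Apply $(F_k)$ to the complexification of $E_K$ to obtain $g=Wh$. Then
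\[
g=\operatorname{Re}W\operatorname{Re}h-\operatorname{Im}W\operatorname{Im}h
\]
is a real tight factorization of width $2n_k$.

In general, choose a locally finite partition of unity $(\theta_\nu)$ on $N$, with compact supports in open arcs, that splits into two families of functions with pairwise disjoint supports. Factor each $\theta_\nu g$ tightly; the factors are supported in $\operatorname{supp}\theta_\nu$. Summing them within each family gives a tight factorization of $g$ of width $4n_k\leq2^{k+3}$.
\end{proof}

\section{Flat maps of manifolds}

\subsection{Higher Tor groups}

In this subsection we fix $n\geq2$ and put $S=\R[x_1,\ldots,x_n,\epsilon]$ and $\liem=(x_1,\ldots,x_n,\epsilon)$.

\begin{lem}\label{lem:resolution}
For each $b\geq1$, there is a complex of finitely generated free $S$-modules
\[
C^b:\quad 0\longrightarrow S^b\longrightarrow S^{b+n}\longrightarrow C_{n-1}\longrightarrow\cdots\longrightarrow C_0
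\]
which is exact in positive degrees, in which the map $S^b\to S^{b+n}$ has entries in $\liem$, and in which the ranks of $C_0,\ldots,C_{n-1}$ do not depend on $b$.
\end{lem}
\begin{proof}
For the first map, take multiplication by $\epsilon+x_1\tau+\cdots+x_n\tau^n$ from polynomials in $\tau$ of degree $<b$ to those of degree $<b+n$. It is injective on every fibre over $U=\operatorname{Spec}S\setminus\{\liem\}$. Its cokernel $Z_n$ is thus locally free of rank $n$ on $U$ and has depth at least $n$ at $\liem$.

Suppose that $i\geq1$ and that $Z_i$ is a finitely generated module, locally free of rank $r$ on $U$, with depth at least $i$ at $\liem$. Let $H\subset\mathrm{Hom}_S(Z_i,S)$ be the real span of a finite generating set, and put $c=r+n+1$. At each complex point of $U$, the tuples in $(H\otimes\C)^c$ that are not injective on the fibre of $Z_i$ form a subvariety of codimension $c-r+1=n+2>\dim U$. A general real tuple therefore defines a map $Z_i\to C_{i-1}:=S^c$ that is injective on all fibres over $U$. Its kernel is supported at $\liem$, and so vanishes by the depth hypothesis. Its cokernel $Z_{i-1}$ is locally free of rank $n+1$ on $U$ and has depth at least $i-1$. Splicing the resulting short exact sequences gives $C^b$.
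\end{proof}

\begin{cons}\label{cons:realize}
Choose distinct nonzero points $p_l\to0$ in the open unit ball of $\R^n$, for $l\geq1$. Choose cutoffs $\chi_l$ with disjoint supports in that ball and with $\chi_l=1$ near $p_l$. Pick $0<a_l\leq2^{-l}$ with $a_l\|\chi_l\|_{C^l}\leq2^{-l}$, and put $\epsilon_l=a_l^l$. For a matrix $P$ over $S$, define a compactly supported smooth matrix
\[
\widehat P(x)=\sum_la_l\chi_l(x)P(x-p_l,\epsilon_l).
\]
If $PP'=0$, then $\widehat P\,\widehat{P'}=0$.

Let $\Lambda$ be the ring of real sequences that are $O(a_l^{-q})$ for some $q$, modulo the sequences that are eventually zero, and put $R=\Lambda[[x_1,\ldots,x_n]]$. Taking Taylor series at all the points $p_l$ defines a ring map $\tau:\cinfty(\R^n)\to R$. Make $R$ into an $S$-algebra by $x_i\mapsto x_i$ and $\epsilon\mapsto(\epsilon_l)_l$. We record three properties.
\begin{enumerate}[$(i)$]
\item We have $\tau(\widehat P)=aP$, where $a=(a_l)_l$ is a unit.
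\item The ring $R/\liem R=\Lambda/\epsilon\Lambda$ is nonzero, because $(a_l^{-l})_l\notin\Lambda$.
\item The $S$-algebra $R$ is flat. Indeed, a nonzero polynomial vanishes at only finitely many $\epsilon_l$, so $\Lambda$ is torsion free, hence flat, over $\R[\epsilon]$. Therefore $\Lambda[x]/(x)^q$ is flat over $S/(x)^q$ for all $q$. Since $S$ is Noetherian, the limit of a tower of flat $S/(x)^q$-modules with surjective transition maps is flat over $S$ \cite[Tag 0912]{Sta}.
\end{enumerate}
\end{cons}

\begin{proof}[Proof of Theorem \ref{thm:B} $(1)$]
Put $A=\cinfty(N)$ and $B=\cinfty(M)$. The values with at least $b+n$ regular preimages form a nonempty open set $O_b$, which decreases with $b$. Choose distinct points $y_b\in O_b$. After passing to a subsequence, we may assume that they have pairwise disjoint neighbourhoods $V_b\cong\R^n$. Shrinking these, we find smooth sections $s_{b,\mu}:V_b\to M$ of $\varphi$ and functions $\psi_{b,\mu}\in B$, for $1\leq\mu\leq b+n$, such that $\psi_{b,\mu}\circ s_{b,\nu}=\delta_{\mu\nu}$.

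Let $\del^b_i$ be the differentials of $C^b$, and let $z_{b,\mu}\in C_{n-1}$ be the columns of $\del^b_n$. Apply Construction \ref{cons:realize} in $V_b$ and extend by zero. For sufficiently small $c_b>0$, the matrices
\[
\del_i=\sum_bc_b\widehat{\del^b_i},\qquad1\leq i\leq n-1,
\]
define a complex $F$ of free $A$-modules in degrees $0,\ldots,n-1$, with $\operatorname{rk}F_i=\operatorname{rk}C_i$, and
\[
g=\sum_bc_b\sum_\mu\psi_{b,\mu}\,\varphi^*(\widehat{z_{b,\mu}})
\]
is a cycle in $F_{n-1}\otimes_AB$. Let $Q=H_0(F)$. We show that $\tor^A_{n-1}(Q,B)\neq0$.

Suppose otherwise. Choose a free resolution $G$ of $Q$ and a chain map $\alpha:F\to G$ lifting the identity. Then $\alpha(g)$ is a boundary, so it is a $B$-linear combination of finitely many elements $\del\gamma_1,\ldots,\del\gamma_e$ with $\gamma_j\in G_n$.

Fix $b$. Make $R$ into an $A$-algebra by restricting to $V_b$ and applying $\tau$. Let $C'$ be the complex $C^b\otimes_SR$ with all differentials multiplied by the unit $c_ba$. By $(i)$ and $(iii)$, it is a resolution of $Q\otimes_AR$ whose part in degrees $\leq n-1$ is $F\otimes_AR$. Its module $Z$ of cycles in degree $n-1$ is generated by the $z_{b,\mu}$, and $Z/\liem Z\cong(R/\liem R)^{b+n}$. By $(ii)$, the module $Z$ needs at least $b+n$ generators.

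There is a chain map $\kappa:G\otimes_AR\to C'$ lifting the identity of $Q\otimes_AR$, and a homotopy $H$ between $\kappa\alpha$ and the inclusion $F\otimes_AR\to C'$. For $z\in Z$ we thus have
\[
z=\kappa\alpha(z)+\del H(z).
\]
The $A$-algebra map $\tau\circ s_{b,\mu}^*:B\to R$ carries $g$ to $c_ba\,z_{b,\mu}$. So each $\alpha(z_{b,\mu})$ is an $R$-linear combination of the $\del\gamma_j$. It follows that $Z$ is generated by the $e$ cycles $\kappa(\del\gamma_j)$ and the images under $\del H$ of a basis of $F_{n-1}$. Hence $b+n\leq e+\operatorname{rk}F_{n-1}$, which is false for large $b$.
\end{proof}

\subsection{Targets of dimension at least two}

\begin{lem}\label{lem:independent}
Let $\varphi:M\to N$ be flat and let $p\in M$. Write $A_0\to B_0$ for the induced map on germs at $p$, and $\liem$ for the maximal ideal of $A_0$.
\begin{enumerate}[$(1)$]
\item Elements of $B_0$ that are linearly independent over $\R$ in $B_0/\liem B_0$ are linearly independent over $A_0$.
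\item The image of every neighbourhood of $p$ is a neighbourhood of $\varphi(p)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part $(1)$ holds for any flat module over a local ring \cite[Theorem 7.10]{Mat86}. In particular, $A_0\to B_0$ is injective. Let $K$ be a compact neighbourhood of $p$, and choose a smooth function whose zero set is $\varphi(K)$. Its pullback has zero germ at $p$, so the function itself vanishes near $\varphi(p)$. This proves $(2)$.
\end{proof}

The trace argument in the next proof gives a smooth counterpart of a theorem of Kummer and Shamovich, according to which real fibered morphisms of smooth varieties are unramified at real points \cite{KS20}.

\begin{proof}[Proof of Theorem \ref{thm:B} $(2)$]
Suppose that $\varphi$ is flat. By part $(1)$, there is an integer $q$ such that no fibre has more than $q$ regular points. Lemma \ref{lem:independent} and Sard's theorem show that regular points exist, so $\dim M=n$. It remains to show that every $p\in M$ is regular. Choose coordinates $x$ and $y$ centred at $p$ and $\varphi(p)$, and keep the notation of Lemma \ref{lem:independent}. We first prove the following.
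\begin{enumerate}
\item[$(*)$] Let $b=(b_1,\ldots,b_e)$ be a column of functions, smooth near a closed ball $K$ about $0$, whose germs are linearly independent over $A_0$. Let $Y$ be the set of regular values $y$ of $\varphi|_K$ for which the vectors $b(x)$, with $x\in K\cap\varphi^{-1}(y)$, span $\R^e$. Then $\overline Y$ is a neighbourhood of $0$.
\end{enumerate}
The regular values of $\varphi|_K$ form a dense open set. If $(*)$ fails, there are therefore disjoint balls $V_j$ converging to $0$ that consist of regular values and avoid $Y$. Replacing $V_j$ by smaller balls, we can arrange successively that $K\cap\varphi^{-1}(V_j)$ is covered by finitely many sections over $V_j$, that each section either lies in $K$ or avoids $K$, and that the span in $(*)$ has constant dimension on $V_j$. This dimension is less than $e$. So there is a nonzero smooth row $f_j$, compactly supported in $V_j$, with $\varphi^*(f_j)b=0$ on $K$. A convergent sum $\sum_jc_jf_j$ with $c_j>0$ has nonzero germ at $0$ and annihilates $b$. This contradiction proves $(*)$.

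In particular $e\leq q$ in $(*)$, so $\dim_\R B_0/\liem B_0\leq q$ by Lemma \ref{lem:independent}. Choose $b_1=1,b_2,\ldots,b_e$ representing a basis of this quotient. By the Malgrange preparation theorem \cite[Chapter V]{Mal66}, these germs generate $B_0$ over $A_0$. On a small ball $K$, we can thus write
\[
|x|^2\,b(x)=\Theta(\varphi(x))\,b(x)
\]
for a smooth $e\times e$ matrix $\Theta$. Since $b(x)\neq0$, the number $|x|^2$ is an eigenvalue of $\Theta(\varphi(x))$. For $y\in Y$, the matrix $\Theta(y)$ has a basis of eigenvectors with nonnegative eigenvalues. By $(*)$ and continuity, all eigenvalues of $\Theta(y)$ are real and nonnegative for all $y$ near $0$. The matrix $\Theta(0)$ is nilpotent, as it represents multiplication by a nonunit of the Artinian local ring $B_0/\liem B_0$. So $\operatorname{tr}\Theta$ is a smooth function that is nonnegative near $0$ and vanishes at $0$, and is therefore $O(|y|^2)$. We conclude that
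\[
|x|^2\leq\operatorname{tr}\Theta(\varphi(x))\leq C|\varphi(x)|^2
\]
near $0$. Hence the differential of $\varphi$ at $p$ is injective, and so invertible.

Conversely, let $\varphi$ be a local diffeomorphism with fibres of cardinality at most $q$. Over the subspace $N_i\subset N$ of points with exactly $i$ preimages, $\varphi$ is an $i$-sheeted covering. Every open cover of a metrizable space of dimension at most $n$ has a refinement consisting of $n+1$ families of disjoint open sets \cite{Ost65}. So $N_i$ is a union of $n+1$ sets over which this covering is trivial, and $M$ is the union of the images of finitely many continuous sections over subsets of $N$. A section of a local homeomorphism over a subset of a metrizable space extends to an open neighbourhood \cite[Th\'eor\`eme II.3.3.1]{God58}. Thus $M$ has a finite open cover by sets $U_j$ on which $\varphi$ is an open embedding. Open embeddings are flat \cite[Section 2.3]{Ste23}, and a partition of unity exhibits $\cinfty(M)$ as a direct summand of $\bigoplus_j\cinfty(U_j)$.
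\end{proof}

\subsection{Real analytic functions}

\begin{proof}[Proof of Theorem \ref{thm:B} $(3)$]
Suppose that regular points are dense in every fibre. By Corollary \ref{cor:local}, we may work with a germ $\varphi:(\R^m,0)\to(\R,0)$. Let $f$ be a row of $k$ germs on $\R$ and let $\varphi^*(f)g=0$. We show by induction on $k$ that $g$ is a linear combination of pullbacks of relations for $f$; the case $k=0$ is empty.

If some relation $r$ has $r(0)\neq0$, we may reorder and rescale so that $r_k=1$. The inductive hypothesis then applies to $g-g_k\varphi^*(r)$. Otherwise, $r/t$ is a relation whenever $r$ is, so all relations are flat at $0$. Choose representatives and let $X=\varphi^{-1}(0)$. Near a regular point of $X$ there are coordinates $(t,w)$ with $t=\varphi$, and each $g(\cdot,w)$ is a relation. So $g$ is flat at the regular points of $X$, and by density at all points of $X$.

We use two inequalities of \L ojasiewicz \cite[Section 6]{BM88}, valid near $0$: we have $\mathrm{dist}(x,X)^\alpha\leq C|\varphi(x)|$ for some $\alpha,C>0$, and $\delta:=|\nabla\varphi|^2\geq\varphi^2$. By the first, each derivative of $g$ is $O(|\varphi|^q)$ for all $q$. As in Tougeron's implicit function theorem \cite{Tou72}, write
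\[
\varphi\big(x+s\,\delta(x)\nabla\varphi(x)\big)=\varphi(x)+\delta(x)^2\big(s+s^2\rho(x,s)\big)
\]
with $\rho$ smooth, and solve $s+s^2\rho(x,s)=\sigma$ for $s$. This yields a smooth germ $\Psi$ with $\Psi(x,0)=x$ and $\varphi(\Psi(x,\sigma))=\varphi(x)+\delta(x)^2\sigma$. Let $\chi$ be a cutoff supported in $[-1,1]$ with $\chi(0)=1$. For small $x\notin X$, put
\[
G(t,x)=\chi\Big(\frac{t-\varphi(x)}{\varphi(x)^5}\Big)\;g\Big(\Psi\Big(x,\frac{t-\varphi(x)}{\delta(x)^2}\Big)\Big).
\]
On the support of the first factor, the second argument of $\Psi$ has modulus at most $|\varphi(x)|$, so $G$ is well defined. There we also have $\varphi\circ\Psi=t$ and $|t|\leq2|\varphi(x)|$. The derivatives of the inner functions grow at most like powers of $1/|\varphi(x)|$. Hence each derivative of $G$ is $O(|\varphi(x)|^q)$ for all $q$, and $G$ extends smoothly by zero to $x\in X$. By construction, $f(t)G(t,x)=0$ and $G(\varphi(x),x)=g(x)$. Theorem \ref{thm:A} gives $G(t,x)=W(t)h(t,x)$ with $fW=0$, and we conclude by setting $t=\varphi(x)$.

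Conversely, suppose that $\varphi$ is flat and that a nonempty relatively open subset $X$ of some fibre consists of critical points. Choose a coordinate $t$ on $N$ in which this fibre lies over $0$. By Lemma \ref{lem:independent}, $\varphi$ takes both signs near each point of $X$. Choose $p\in X$ at which the order of vanishing $d$ of $\varphi$ is minimal, so that $2\leq d<\infty$. Some derivative of $\varphi$ of order $d-1$ vanishes on $X$ and has nonzero differential at $p$. In suitable coordinates on a ball about $p$, we therefore have $X\subset\{x_1=0\}$.

The function $\varphi$ has a constant sign on each open half of this ball, and the two signs are opposite. So $\varphi$ vanishes on $\{x_1=0\}$, and does so to order at least $d$. It follows that $\varphi$ is $x_1^d$ times a unit and that $d$ is odd. After a change of coordinates, $\varphi=x_1^d$. The germs $1$ and $x_1$ are linearly independent modulo $\varphi$, but
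\[
\varphi^*\big(e^{-1/t^2}\big)\cdot x_1-\varphi^*\big(t^{1/d}e^{-1/t^2}\big)\cdot1=0.
\]
This contradicts Lemma \ref{lem:independent}.
\end{proof}

\section{Coproducts of simplicial $\cinfty$-rings}

For a closed set $Y\subset\R^m$, let $\liem^\infty_Y$ be the closed ideal of functions flat along $Y$, so that $\cinfty(Y;\R^m)=\cinfty(\R^m)/\liem_Y^\infty$. We use two results of Steffens.
\begin{enumerate}[$(a)$]
\item The functor taking a simplicial $\cinfty$-ring to its underlying simplicial commutative $\R$-algebra preserves pushouts along maps that are surjective on $\pi_0$ \cite[Section 3.1]{Ste23}.
\item For closed sets $X\subset\R^n$ and $Y\subset\R^m$, we have $\cinfty(X;\R^n)\oinfty\cinfty(Y;\R^m)\simeq\cinfty(X\times Y;\R^{n+m})$ \cite[Theorem 4.0.3]{Ste23}.
\end{enumerate}
Let $A=\cinfty(\R^n)$. For any simplicial $\cinfty$-ring $D$, the coproduct $A/I\oinfty D$ is the pushout of $A\to A\oinfty D$ along $A\to A/I$. So $(a)$ and $(b)$ give
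\begin{equation}\label{eq:tor2}
\pi_i\big(A/I\oinfty\cinfty(Y;\R^m)\big)\cong\tor^A_i\big(A/I,\cinfty(\R^n\times Y;\R^{n+m})\big),
\end{equation}
of which \eqref{eq:tor} is the case $Y=\R^m$.

\begin{proof}[Proof of Theorem \ref{thm:C}]
For $(1)$, let $E$ be the Fr\'echet space $\cinfty(Y;\R^m)$. On Fr\'echet spaces, the functor $\cinfty(\R,-)$ is the completed projective tensor product with $\cinfty(\R)$, so it preserves surjections \cite[Chapters 43, 44 and 51]{Tre67}. Hence the map $\cinfty(\R^{1+m})\to\cinfty(\R,E)$ is surjective. Its kernel is $\liem^\infty_{\R\times Y}$, so $\cinfty(\R\times Y;\R^{1+m})\cong\cinfty(\R,E)$. This module is flat by Theorem \ref{thm:A}, and $(1)$ follows from \eqref{eq:tor2}.

For $(2)$, suppose that the group \eqref{eq:tor}, with $m=1$, vanishes for all finitely generated $I$. Then $\cinfty(\R^{n+1})$ has flat dimension less than $i$ over $\cinfty(\R^n)$. This contradicts Theorem \ref{thm:B} $(1)$.

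For $(3)$, let $B=\cinfty(\R^2)$ with coordinates $x,y$, and regard $I_1$ and $I_2$ as sets of functions of $x$ and of $y$ respectively. By $(1)$, we have $\cinfty(\R)/I_1\oinfty\cinfty(\R)\simeq B/I_1B$, and likewise for $I_2$. The coproduct in $(3)$ is the pushout of these two quotients of $B$. By $(a)$, its homotopy groups are
\[
\pi_i=\tor^B_i(B/I_1B,B/I_2B),\qquad\text{so that}\qquad\pi_1=(I_1B\cap I_2B)/I_1I_2B.
\]

Suppose that $I_1$ is tame. The case $I_1=0$ is clear. Otherwise the common zeros of $I_1$ are isolated and of finite order. Choose $f$ with exactly these zeros and orders. The generators of $I_1$, divided by $f$, have no common zero, so $I_1=(f)$. Since $f$ is not a zero divisor of $B$, it is enough to show that $fh\in I_2B$ implies $h\in I_2B$. Let $g_1,\ldots,g_k$ generate $I_2$. Membership in $I_2B$ can be checked locally, by a partition of unity, so it suffices to treat one factor $x-x_0$ of $f$ on a small rectangle. If $(x-x_0)h=\sum_jg_j(y)u_j(x,y)$, then $\sum_jg_j(y)u_j(x_0,y)=0$, and hence
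\[
h=\sum_jg_j(y)\,\frac{u_j(x,y)-u_j(x_0,y)}{x-x_0}.
\]

Now suppose that neither ideal is tame. For each of them, the points at which all its elements are flat form a nonempty proper closed subset of $\R$. After translating, we may assume that $0$ is a boundary point of both sets. Then $I_1$ and $I_2$ have nonzero germs at $0$, so the finitely generated ideal $I_1I_2B$ has nonzero germ at the origin. Put $\rho=x^2+y^2$. Elements $f\in I_1$ and $g\in I_2$ are flat at the origin of $\R^2$, so $f/\rho$ and $g/\rho$ are smooth, and
\[
fg/\rho=f\cdot(g/\rho)=g\cdot(f/\rho)\in I_1B\cap I_2B.
\]
If $\pi_1$ vanished, we would have $I_1I_2B=\rho\,I_1I_2B$. By Nakayama's lemma, the germ of $I_1I_2B$ at the origin would then be zero, a contradiction.
\end{proof}

\end{document}
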